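\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\Pp}{\mathfrak P}
\newcommand{\B}{\mathfrak B}
\newcommand{\X}{\mathcal X}
\newcommand{\cghp}{d^c_{GHP}}
\newcommand{\ghp}{d_{GHP}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The Topological Type of the Gromov-Hausdorff (-Prokhorov) Space of Boundedly-Compact Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

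\begin{abstract}
Khezeli showed that the boundedly-compact pointed (measured) metric spaces form a Polish space under the Gromov-Hausdorff (-Prokhorov) topology. Here, this Polish space is identified: it is homeomorphic to the Hilbert space $\ell^2$. The same is proved for its subspaces of length spaces, of real trees and of spaces whose measure has full support, and for the compact versions of all these spaces. Previously, Ishiki had settled the case of compact metric spaces with no root and no measure. The case of length spaces rests on a continuous retraction of all metric spaces onto length spaces. In addition, the space of metric measure spaces with the Gromov-Prokhorov (or box) topology is shown to be homeomorphic to $\ell^2$, which answers a question of Kazukawa, Nakajima and Shioya.
\end{abstract}

\tableofcontents

\section{Introduction}

Subsection~\ref{ss:background} recalls the spaces under study and what is known about them. The results are stated in Subsection~\ref{ss:results}.

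\subsection{Introduction to Spaces of Metric Spaces}\label{ss:background}

\textbf{The Compact Case.}
Let $\M^c$ be the set of compact metric spaces carrying a finite Borel measure, up to measure-preserving isometry. Let $\M^c_*$ be its pointed version, in which a \emph{root} $o$ is distinguished. Both are Polish under the Gromov-Hausdorff-Prokhorov metric $\cghp$ \cite{ADH,Kh23}. Requiring the measure to be zero gives the Gromov-Hausdorff spaces $\N^c$ and $\N^c_*$. Requiring it to be a probability measure gives closed subspaces denoted by $\Pp^c$ and $\Pp^c_*$.

\textbf{The Non-Compact Case.}
A metric space is \emph{boundedly compact} if its closed balls are compact. Let $\M_*$ be the set of classes of triples $\X=(X,o,\mu)$, where $X$ is boundedly compact and $\mu$ is finite on balls. Let $\N_*$ be the subset on which $\mu=0$. The main theorem of Khezeli~\cite{Kh20} provides a complete separable metric $\ghp$ on $\M_*$ that generates the Gromov-Hausdorff-Prokhorov topology. For length spaces this had been done in~\cite{ADH}. Later work \cite{Kh23,No} extended metrizability and Polishness to spaces with further structures. Another way to drop compactness is to consider complete separable metric spaces with a probability measure, up to measure-preserving isometry of the supports. With the Gromov-Prokhorov topology, which is also the topology of Gromov's box metric~\cite{Lo}, these form a Polish space $\mathfrak G$ \cite{GPW}.

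\textbf{The Topological Type.}
Polishness determines the Borel structure of these spaces, but says little about their topology. Antonyan~\cite{An20} asked whether $\N^c$ is homeomorphic to $\ell^2$, and Ishiki~\cite{Is} recently proved that it is. Kazukawa, Nakajima and Shioya showed that $\mathfrak G$ is contractible and locally path connected~\cite{KNS1}, and asked whether it is homeomorphic to $\ell^2$ \cite[Question~5.1]{KNS2}.

\subsection{The Results of This Paper}\label{ss:results}

The eight spaces
\[
\M_*,\quad \N_*,\quad \M^c_*,\quad \Pp^c_*,\quad \N^c_*,\quad \M^c,\quad \Pp^c,\quad \N^c
\]
will be called the \textbf{basic spaces}. The last six, which carry the metric $\cghp$, are said to be of \textbf{compact type}. For a basic space $\B$, let $\mathcal L(\B)$ and $\mathcal T(\B)$ consist of the elements whose underlying metric space is a length space or a real tree, respectively. These subsets are closed (see \cite{BBI,EPW}), and hence Polish.

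\begin{theorem}\label{thm:main}
Let $\B$ be a basic space. Each of the following is homeomorphic to $\ell^2$.
\begin{enumerate}[(i)]
\item The space $\B$; in particular, $\M_*$ and $\N_*$.
\item The space $\mathcal L(\B)$ of length spaces.
\item The space $\mathcal T(\B)$ of real trees.
\item The Gromov-Prokhorov space $\mathfrak G$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:support} adds the subspaces of fully supported measures, including the Gromov-Hausdorff-vague space of~\cite{ALW}. Thus Polishness in~\cite{Kh20} is replaced by a complete description of the topology. For instance, $\M_*$ is homogeneous and locally contractible, and every continuous family of elements of $\M_*$ indexed by a closed subset of a metric space extends continuously to the whole space. The case $\B=\N^c$ of part~(i) is Ishiki's theorem. To the best of our knowledge, all other cases are new.

By Toru\'nczyk's characterization of $\ell^2$, the main task is to show that the spaces are absolute retracts. In the compact case, four ideas are taken from~\cite{Is}:
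\begin{itemize}
\item choosing a fully supported measure continuously on every compact space;
\item using the spectral coordinates of the distance operator (see also~\cite{MOS});
\item dividing by a product of orthogonal groups in order to apply Antonyan's orbit space theorem;
\item adding many separated points to verify Toru\'nczyk's condition.
\end{itemize}
No result of~\cite{Is} is assumed. The measure is obtained here by a short variational argument. Also, while~\cite{Is} approximates $\N^c$ by an orbit space, here each space of compact type is shown to be a retract of the orbit space of a convex set. This allows a root and an arbitrary measure to be carried along. The spaces $\M_*$, $\N_*$ and $\mathfrak G$ are then reduced to the compact case.

Length spaces need a different idea, since convex combinations of length metrics are generally not length metrics. A space is replaced by the set of its probability measures of small variance, which is a metric thickening of the kind studied in~\cite{AMMW}. This set is given a length metric with a logarithmic weight at its boundary. The key point is that the resulting length space depends continuously on the original space.

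Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:ghp} proves part~(i) of Theorem~\ref{thm:main} and Section~\ref{sec:length} proves part~(ii). Section~\ref{sec:special} treats real trees, fully supported measures and the Gromov-Prokhorov space.

\section{Convergence and Absolute Retracts}\label{sec:prelim}

This section states the known results that will be used and derives three lemmas from them. Results of~\cite{Kh20} are numbered as in its arXiv version.

\subsection{Notations}

Metrics are denoted by $d$, and $\wedge,\vee$ stand for minimum and maximum. Write $d_x:=d(x,\cdot)$ and, in a pointed space, $|x|:=d(o,x)$. The closed ball of radius $R$ around the root of $\X$, with the restricted measure, is $\overline\X^{(R)}$. In arguments that cover both pointed and non-pointed spaces, the root is to be ignored in the latter case. The space of Borel probability measures on $K$, with the weak topology, is $P(K)$. Fix the cutoff function $\chi(s):=1\wedge(2-2s)_+$.

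Let $Z$ be compact and let $K_n\to K$ be closed subsets converging in the Hausdorff metric $d_H$. Then $P(K_n)\to P(K)$ as subsets of $P(Z)$. Maps $f_n$ on $K_n$ \textbf{converge continuously} to $f$ if $f_n(x_n)\to f(x)$ whenever $K_n\ni x_n\to x$. In this case, $\mu_n\to\mu$ implies $f_{n*}\mu_n\to f_*\mu$; for this, it suffices that the condition holds at $\mu$-almost every $x$.

\subsection{Convergence of Metric Spaces}

The following facts are known.

\begin{enumerate}[(F1)]
\item In a space of compact type, $\X_n\to\X$ if and only if the spaces can be embedded isometrically in a compact space $Z$ so that $X_n\to X$ in $d_H$ and $\mu_n\to\mu$ weakly, with all roots at one point of $Z$. The same holds in $\M_*$ with $Z$ boundedly compact, Fell convergence of the sets and vague convergence of the measures \cite{Kh23,No}. Such a $Z$ is called a \textbf{realization} of the convergence.

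\item For a measure $\alpha$ on $X\times Y$, let $D(\alpha)$ be the sum of the total variation distances of its marginals from $\mu_X$ and $\mu_Y$. Then $\cghp(\X,\mathcal Y)\le\epsilon$ if and only if $D(\alpha)+\alpha(R^c)\le\epsilon$ for some $\alpha$ and some correspondence $R$ of distortion at most $2\epsilon$ that relates the roots. If $X,Y\subseteq Z$ and the Prokhorov distance of $\mu_X,\mu_Y$ is at most $\epsilon$, then $D(\alpha)+\alpha\{d>\epsilon\}\le\epsilon$ for some $\alpha$ \cite[Theorems~2.1 and~3.6]{Kh20}.

\item One has $\ghp(\X,\mathcal Y)\le R^{-1}\vee2\cghp(\overline\X^{(R)},\overline{\mathcal Y}^{(R)})$. So the inclusion $\M^c_*\to\M_*$ is continuous. Convergence $\X_n\to\X$ in $\M_*$ implies $\overline\X_n^{(R)}\to\overline\X^{(R)}$ for all but countably many $R$, and follows from this convergence for an unbounded set of $R$. It also follows if, for every $R$, there are compact measured subspaces of $\X_n$ and $\X$ that contain the respective $R$-balls (with their measures) and whose $\cghp$-distance tends to $0$ \cite[Lemma~3.22, Theorem~3.24]{Kh20}.

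\item If $X,Y\in\N_*$ and $\ghp(X,Y)<\epsilon\le1$, then there is a correspondence of distortion at most $\epsilon$, relating the roots, between the closed $1/\epsilon$-ball of $X$ and a subset of $Y$ containing the closed $(1/\epsilon-\epsilon)$-ball \cite[Lemma~3.19]{Kh20}.

\item On a compact subset of a space of compact type, the cardinalities of $t$-separated sets are uniformly bounded for each $t>0$. In $\M_*$, this holds for subsets of the closed unit balls \cite[Theorem~3.28]{Kh20}.
\end{enumerate}

If $\rho$ is a pseudo-metric on $K$, let $[K,\rho,o,\mu]$ denote the quotient metric space with the induced root and measure. If $\rho$ may take the value $\infty$, the points at infinite distance from $o$ are discarded first.

\begin{lemma}\label{lem:quot}
Let $K_n\to K$ in a compact metric space, let $K_n\ni o_n\to o$, and let $\mu_n\to\mu$ be finite measures on $K_n$ and $K$.
\begin{enumerate}[(i)]
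\item If continuous pseudo-metrics $\rho_n$ on $K_n$ converge continuously to a continuous pseudo-metric $\rho$ on $K$, then $[K_n,\rho_n,o_n,\mu_n]\to[K,\rho,o,\mu]$ under $\cghp$.
\item Let $\rho_n,\rho$ take values in $[0,\infty]$, each being continuous at the pairs whose first point is at finite distance from the root. Assume $\rho_n(x_n,y_n)\to\rho(x,y)$ whenever $x_n\to x$, $y_n\to y$ and $\rho(o,x)<\infty$. Then the quotients belong to $\M_*$ and converge in $\M_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $\epsilon_n\to0$ exceed the distances between the sets, the roots and the measures. Put $R_n:=\{(x,y)\in K_n\times K:d(x,y)\le\epsilon_n\}$. By compactness, the distortion of $R_n$ with respect to $\rho_n$ and $\rho$ tends to $0$. Take $\alpha_n$ from the last statement in (F2), project $R_n$ and $\alpha_n$ to the quotients, and apply the first statement.

(ii). The functions $f_n:=\rho_n(o_n,\cdot)$ and $f:=\rho(o,\cdot)$ are continuous, so the balls are compact. Also, $f_n\to f$ continuously. A function on a second countable space has only countably many local minimum values. So, for all but countably many $R$, the set $\{f\le R\}$ is the closure of $\{f<R\}$ and $\mu\{f=R\}=0$. For such $R$, the sets $\{f_n\le R\}$ converge to $\{f\le R\}$, and so do the restricted measures. Now use (i) and (F3).
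\end{proof}

\subsection{Absolute Retracts and the Hilbert Space}

The abbreviations AR and ANR stand for absolute retract and absolute neighborhood retract in the class of metrizable spaces. Retracts and products of ARs are ARs, and the ARs are exactly the contractible ANRs. Three deeper theorems are needed.

\begin{enumerate}[(T1)]
\item (Antonyan.) Let a compact metrizable group $G$ act continuously by linear isometries on a Banach space, and let $\mathcal C$ be a nonempty closed convex invariant subset. Then $\mathcal C/G$ is an AR. Indeed, $\mathcal C$ is a $G$-AR~\cite{An85}, and the orbit space of a $G$-AR is an AR \cite[Theorem~8]{An90} (see also~\cite{An23}).

\item (Hanner~\cite{Ha}.) A separable metrizable space $Y$ is an ANR if, for every open cover $\mathcal U$, its identity map is homotopic to a map that factors through an ANR, by a homotopy each of whose tracks lies in a member of $\mathcal U$.

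\item (Toru\'nczyk~\cite{To81,To85}.) A Polish AR $Y$ is homeomorphic to $\ell^2$ if, for every open cover $\mathcal U$ and every continuous $f:\mathbb N\times[0,1]^{\mathbb N}\to Y$, there is a continuous map $g$ that is $\mathcal U$-close to $f$ and for which the sets $g(\{k\}\times[0,1]^{\mathbb N})$ form a discrete family.
\end{enumerate}

\begin{lemma}\label{lem:dom}
Let $Y$ be separable and metrizable, and let $Y'$ be a separable AR. Let $T:Y\times(0,1]\to Y'$ and $j:Y'\to Y$ be continuous. If $jT(y_n,t_n)\to y$ whenever $y_n\to y$ and $t_n\to0$, then $Y$ is an AR.
\end{lemma}

\begin{proof}
Setting $H(y,0):=y$ and $H(y,t):=jT(y,t)$ defines a homotopy. Given an open cover, a partition of unity yields a continuous $\tau:Y\to(0,1]$ such that each set $H(\{y\}\times[0,\tau(y)])$ lies in a member of the cover. So $Y$ is an ANR by (T2). It is contractible because $H(\cdot,1)$ factors through $Y'$.
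\end{proof}

\begin{lemma}\label{lem:hilbert}
Let $Y$ be a Polish AR with a compatible metric $d$. Assume that continuous maps $W_n:Y\times(0,1]\to Y$ satisfy the following.
\begin{enumerate}[(a)]
\item $d(W_n(y,t),y)\le 4t$ for all $n,y,t$.
\item For every compact $A\subseteq Y$ and $t_0>0$, the set $W_n(Y\times[t_0,1])$ is disjoint from $A$ for all large $n$.
\end{enumerate}
Then $Y$ is homeomorphic to $\ell^2$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ and $f$ be as in (T3). Choose a continuous $\tau:Y\to(0,1]$ such that the closed ball of radius $4\tau(y)$ around each $y$ lies in a member of $\mathcal U$. Put
\[
g(k,q):=W_{n_k}\big(f(k,q),\tau(f(k,q))\big).
\]
By (b), the numbers $n_1<n_2<\cdots$ can be chosen inductively so that the compact sets $g(\{k\}\times[0,1]^{\mathbb N})$ are pairwise disjoint. It remains to show that they form a locally finite family. If not, then $g(k_i,q_i)\to y$ for some $k_i\to\infty$. This sequence and its limit form a compact set, so (b) forces $\tau(f(k_i,q_i))\to0$. Then (a) gives $f(k_i,q_i)\to y$. Hence $\tau(y)=0$, a contradiction.
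\end{proof}

\section{The Gromov-Hausdorff-Prokhorov Space}\label{sec:ghp}

This section proves part~(i) of Theorem~\ref{thm:main}. First, all compact metric spaces are embedded in one compact convex set, canonically up to the action of a compact group. This gives the AR property in the compact case. The boundedly-compact case follows by truncation.

\subsection{A Canonical Measure}

The next statement is the main result of Part~I of~\cite{Is}, where it is derived from the theory of Milyutin maps. A direct proof is given here.

\begin{proposition}\label{prop:measure}
One can assign to every compact metric space $X$ a measure $m_X\in P(X)$ with full support, so that isometries preserve the assignment and $m_{X_n}\to m_X$ whenever $X_n\to X$ in a compact metric space.
\end{proposition}

\begin{proof}
For $z\in X^N$ and $\emptyset\ne A\subseteq\{1,\dots,N\}$, let $z_A:=\{z_i:i\in A\}$. Let $h(z):=1\wedge d_H(\{z_1,\dots,z_N\},X)$. For $\mu\in P(X)$, define
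\begin{align*}
q(z,\mu)&:=\sum_{j\ge1}\sum_A2^{-j-N}\Big(\int e^{-j\,d(x,z_A)}\mu(dx)\Big)^2\in[0,1],\\
F_{N,k}(\mu)&:=\max_{z\in X^N}\big(q(z,\mu)-kh(z)\big),\qquad F:=\sum_{N,k\ge1}2^{-N-k}F_{N,k}.
\end{align*}
Each $F_{N,k}$ is continuous and convex, with $|F_{N,k}|\le k$. So $F$ is continuous and convex, with $|F|\le2$.

In fact, $F$ is strictly convex. Suppose $F(\lambda)=\frac12(F(\mu)+F(\nu))$ for $\lambda:=\frac12(\mu+\nu)$. Then the same equality holds for each $F_{N,k}$. Given $k\ge3$, take $N$ so large that $h\le1/k$ somewhere on $X^N$, and let $z$ attain the maximum in $F_{N,k}(\lambda)$. Since $F_{N,k}(\lambda)\ge-1$, one has $h(z)\le2/k$. Moreover,
\[
F_{N,k}(\lambda)\le\tfrac12\big(q(z,\mu)+q(z,\nu)\big)-kh(z)\le\tfrac12\big(F_{N,k}(\mu)+F_{N,k}(\nu)\big).
\]
Equality in the first step forces $\mu$ and $\nu$ to give the same integral to every function $e^{-j\,d(\cdot,z_A)}$. Each nonempty closed set $E$ is within Hausdorff distance $2/k$ of some $z_A$. Letting $k\to\infty$ and then $j\to\infty$ gives $\mu(E)=\nu(E)$. So $\mu=\nu$.

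The function $H_j(\mu):=\min_{y\in X}\int(1-j\,d(x,y))_+\,\mu(dx)$ is continuous and concave. Hence $F-lH_j$ has a unique minimizer $m^{j,l}_X$. Put
\[
m_X:=\sum_{j,l\ge1}2^{-j-l}m_X^{j,l}.
\]
If $\nu$ has full support, then $H_j(m^{j,l}_X)\ge H_j(\nu)-4/l>0$ for large $l$. So $m_X$ charges every ball of radius $1/j$, for every $j$.

Finally, let $X_n\to X$. The functions $F$ and $H_j$ of $X_n$ converge continuously to those of $X$, because they are built from extrema of continuously convergent functions over convergent compact sets. Since $P(X_n)\to P(X)$, every limit point of $m^{j,l}_{X_n}$ is a minimizer for $X$. Uniqueness implies the claimed convergence.
\end{proof}

\subsection{Canonical Coordinates}

\begin{proposition}\label{prop:frames}
There are a compact metrizable group $G$, acting continuously by linear isometries on a Hilbert space $\mathbb H$, and a compact convex invariant set $Q\subseteq\mathbb H$ with the following property. To every compact metric space $X$ one can assign, compatibly with isometries, a $G$-orbit of continuous injections $X\to Q$, called \textbf{frames}. If $X_k\to X$ in a compact metric space and $\Phi_k$ is a frame of $X_k$, then a subsequence of $(\Phi_k)$ converges continuously to a frame of $X$.
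\end{proposition}

\begin{proof}
Let $D_X$ be the compact self-adjoint operator on $L^2(m_X)$ given by $D_Xf(x):=\langle d_x,f\rangle$. For $a>0$, let $E_a(X)$ be the span of the eigenvectors whose eigenvalues exceed $a$ in absolute value. For rational $a>0$ and $n\ge1$, let $U_{a,n}\subseteq\N^c$ be the set of $X$ such that $\pm a$ are not eigenvalues of $D_X$ and $\dim E_a(X)=n$.

Let $X_k\to X\in U_{a,n}$ in a compact space $Z$. By Skorokhod's theorem, there are maps $\xi_k,\xi:[0,1]\to Z$ with laws $m_{X_k},m_X$ such that $\xi_k\to\xi$ almost everywhere. The isometric embedding $f\mapsto f\circ\xi_k$ identifies the nonzero eigenvalues and the corresponding eigenspaces of $D_{X_k}$ with those of the operator on $L^2[0,1]$ with kernel $d(\xi_k(s),\xi_k(t))$. These operators converge in the Hilbert-Schmidt norm. So $\pm a$ are eventually outside their spectra, and their spectral projections for $\{|\lambda|>a\}$ converge in norm. This shows that $U_{a,n}$ is open. It also shows that, given orthonormal bases $(\phi_{k,l})_{l\le n}$ of $E_a(X_k)$, there is an orthonormal basis $(\phi_l)$ of $E_a(X)$ such that $\phi_{k,l}\circ\xi_k\to\phi_l\circ\xi$ in $L^2$ along a subsequence. Along this subsequence,
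\begin{equation}\label{eq:coord}
\langle d_{x_k},\phi_{k,l}\rangle\to\langle d_x,\phi_l\rangle\quad\text{whenever }X_k\ni x_k\to x.
\end{equation}

Enumerate the pairs $(a,n)$ as $(a_i,n_i)_{i\ge1}$ and write $U_i:=U_{a_i,n_i}$. Define
\[
\mathbb H:=\bigoplus_i\mathbb R^{n_i},\qquad G:=\prod_iO(n_i),\qquad Q:=\{(v_i):|v_i|\le2^{-i}\text{ for all }i\},
\]
and $c_i(X):=2^{-i}\big(1\wedge\dist(X,\N^c\setminus U_i)\big)/(1+\diam X)$. A frame of $X$ is a map $\Phi=(\Phi_i)_i$ of the following form. If $X\notin U_i$, then $\Phi_i=0$. If $X\in U_i$, then
\[
\Phi_i(x)=c_i(X)\big(\langle d_x,\phi_l\rangle\big)_{l\le n_i}
\]
for some orthonormal basis $(\phi_l)$ of $E_{a_i}(X)$. Since $\|d_x\|_2\le\diam X$, frames are continuous maps into $Q$. They form one $G$-orbit. The convergence statement follows from \eqref{eq:coord}, the continuity of $c_i$ and a diagonal argument.

For injectivity, let $\Phi(x)=\Phi(y)$. Then $d_x-d_y$ is orthogonal to all eigenvectors with nonzero eigenvalue. If $f\in\ker D_X$, then the continuous function $z\mapsto\langle d_z,f\rangle$ vanishes almost everywhere, and hence everywhere. So $d_x-d_y$ is also orthogonal to $\ker D_X$. Therefore $d_x=d_y$ almost everywhere, and full support gives $x=y$.
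\end{proof}

\subsection{The Compact Case}

The goal of this subsection is the following theorem.

\begin{theorem}\label{thm:compactAR}
Every basic space of compact type is an AR.
\end{theorem}

Two lemmas are needed. Let $\mathcal F(Q)$ be the compact space of nonempty closed subsets of $Q$. For $K\in\mathcal F(Q)$, let $u_K:=\dist(\cdot,K)\in C(Q)$. Note that $\|u_K-u_{K'}\|=d_H(K,K')$ in the sup norm.

\begin{lemma}\label{lem:kappa}
There is a continuous $G$-equivariant map $\kappa:C(Q)\to\mathcal F(Q)$ such that $\kappa(u_K)=K$ for all $K$.
\end{lemma}

\begin{proof}
Let $e(u):=\min_K\|u-u_K\|$. Let $\kappa(u)$ be the set of $q\in Q$ for which some $K\in\mathcal F(Q)$, called a witness, satisfies
\[
u_K(q)+4\|u-u_K\|\le8e(u).
\]
This set is closed and contains every minimizer $K^*$ in the definition of $e(u)$. Equivariance and $\kappa(u_K)=K$ are clear.

Let $\|u-u'\|\le\eta$, $e:=e(u)$ and $q\in\kappa(u)$. It will be shown that $\dist(q,\kappa(u'))\le110\eta$. First, $q$ has a witness $K$ with $4\|u-u_K\|\le7e$. Indeed, any witness with $u_K(q)\ge e$ will do. If a witness has $u_K(q)<e$, then $d_H(K,K^*)\le3e$ gives $u_{K^*}(q)\le4e$, so $K^*$ will do.

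If $e\ge12\eta$, then $8e(u')-4\|u'-u_K\|\ge(u_K(q)-12\eta)_+$. So moving $q$ by at most $12\eta$ toward a nearest point of $K$ gives a point of $\kappa(u')$. If $e<12\eta$, let $K'\subseteq\kappa(u')$ be a minimizer for $u'$. Then
\[
u_{K'}(q)\le u_K(q)+\|u_K-u\|+\eta+e(u')\le9e+2\eta\le110\eta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pi}
There is a continuous $G$-equivariant map $\pi:\mathcal F(Q)\times Q\to P(Q)$ such that $\pi(K,q)$ is supported on $K$, and $\pi(K,q)=\delta_q$ for $q\in K$.
\end{lemma}

\begin{proof}
For $q\notin K$, normalize the measure $(2u_K(q)-|q-x|)_+\,m_K(dx)$. This is possible, and is continuous on $\{q\notin K\}$, by Proposition~\ref{prop:measure}. The result is supported within distance $2u_K(q)$ of $q$, which gives continuity at the remaining pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compactAR}]
Let $\B$ be of compact type. Let $\mathcal C$ be the set of tuples $(u,\rho,p,\mu)$, where $u\in C(Q)$, $\rho$ is a continuous pseudo-metric on $Q$, $p\in Q$, and $\mu$ is a finite measure on $Q$ whose total mass is allowed in $\B$. The entry $p$ is omitted in the non-pointed case. Regard $\mu$ as a function on the compact set $\mathrm{Lip}$ of $1$-Lipschitz functions $Q\to[-1,1]$. The sup norm then induces the bounded-Lipschitz metric, which is complete and metrizes weak convergence. So $\mathcal C$ is a closed convex invariant subset of the Banach space $C(Q)\times C(Q^2)\times\mathbb H\times C(\mathrm{Lip})$. By (T1), $\mathcal C/G$ is an AR.

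Define
\[
\beta(u,\rho,p,\mu):=\Big[K,\rho,p,\int\pi(K,q)\,\mu(dq)\Big]\in\B,\qquad K:=\kappa(u)\cup\{p\}.
\]
This map is $G$-invariant, and is continuous by Lemmas~\ref{lem:quot}, \ref{lem:kappa} and~\ref{lem:pi}. So it induces a continuous map $\bar\beta:\mathcal C/G\to\B$.

Conversely, let $\X=(X,o,\mu)\in\B$. Take a frame $\Phi$ of $X$, and put $K:=\Phi(X)$ and
\[
\rho(q,q'):=W_1\big(\Phi^{-1}_*\pi(K,q),\,\Phi^{-1}_*\pi(K,q')\big),
\]
where $W_1$ is the Wasserstein metric on $P(X)$. Then $\rho$ is a continuous pseudo-metric on $Q$ and $\rho(\Phi(x),\Phi(y))=d(x,y)$. Let $\sigma(\X)$ be the orbit of $(u_K,\rho,\Phi(o),\Phi_*\mu)$. It does not depend on $\Phi$, and $\bar\beta(\sigma(\X))=\X$.

It remains to prove that $\sigma$ is continuous. Realize $\X_k\to\X$ in $Z$. Every subsequence has a further subsequence along which frames $\Phi_k$ converge continuously to a frame $\Phi$. Then $K_k\to K$, and the images of the roots and of the measures converge. Since $\Phi$ is injective and $Z$ is compact, $\Phi_k^{-1}\to\Phi^{-1}$ continuously. By Lemma~\ref{lem:pi}, it follows that $\rho_k\to\rho$ continuously on $Q^2$, hence uniformly. So $\sigma(\X_k)\to\sigma(\X)$. Thus $\B$ is homeomorphic to a retract of $\mathcal C/G$.
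\end{proof}

\subsection{The Boundedly-Compact Case}

The ball $\overline\X^{(R)}$ does not depend continuously on $\X$, so another truncation is used. For $\X\in\M_*$ and $R>0$, add a point $\infty$ to $X$, at infinite distance from all others. Let $h_R(x):=(R-|x|)_+$ and $h_R(\infty):=0$. Since $h_R$ is nonnegative and $1$-Lipschitz,
\[
d_R(x,y):=d(x,y)\wedge\big(h_R(x)+h_R(y)\big)
\]
is a pseudo-metric. It is continuous on the one-point compactification $X\cup\{\infty\}$, in which $\infty$ is isolated if $X$ is compact. Define
\[
T_R\X:=\big[X\cup\{\infty\},\,d_R,\,o,\,\chi(|x|/R)\,\mu(dx)\big]\in\M^c_*.
\]

\begin{lemma}\label{lem:trunc}
The map $(\X,R)\mapsto T_R\X$ from $\M_*\times(0,\infty)$ to $\M^c_*$ is continuous. The natural map from $X$ to $T_R\X$ is $1$-Lipschitz and identifies the closed $R/2$-balls, together with their metrics and measures.
\end{lemma}

\begin{proof}
Realize $\X_n\to\X$ in $Z$, and let $R_n\to R$. In the compact metrizable space $Z\cup\{\infty\}$, the sets $X_n\cup\{\infty\}$ converge to $X\cup\{\infty\}$, the pseudo-metrics $d_{R_n}$ converge uniformly, and the truncated measures converge weakly. So Lemma~\ref{lem:quot} gives continuity. For the second claim, note that $d_R\le d$, that $d_R(o,x)=|x|\wedge R$, and that $h_R(x)+h_R(y)\ge R\ge d(x,y)$ when $|x|,|y|\le R/2$.
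\end{proof}

\begin{corollary}\label{cor:AR}
The spaces $\M_*$ and $\N_*$ are ARs.
\end{corollary}

\begin{proof}
By (F3), $\ghp(T_R\X,\X)\le2/R$. Apply Lemma~\ref{lem:dom} with $T(\X,t):=T_{1/t}\X$, with $Y':=\M^c_*$ or $\N^c_*$, and with $j$ the inclusion.
\end{proof}

\subsection{The Homeomorphism with the Hilbert Space}\label{ss:stars}

Let $S_{n,t}$ be the star formed by $n$ segments of length $t$ with a common endpoint, its center. If $\X$ is pointed, let $W_n(\X,t)$ be obtained by gluing the center of $S_{n,t}$ to the root, leaving the measure unchanged. If $\X$ is not pointed, let $W_n(\X,t)$ be $X\times S_{n,t}$ with the sum metric, the measure being placed on the copy of $X$ at the center.

\begin{lemma}\label{lem:stars}
On every basic space, the maps $W_n$ are continuous, move points by at most $2t$, and satisfy condition (b) of Lemma~\ref{lem:hilbert}. They preserve length spaces and, in the pointed case, real trees.
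\end{lemma}

\begin{proof}
For continuity, apply the same construction with $S_{n,1}$ to a realization $Z$. The space $X$ is $t$-dense in $W_n(\X,t)$, and the same is true for their balls around the root. This gives the distance bound, by (F3) in the case of $\M_*$ and $\N_*$. The tips of the star give $n$ points at mutual distance $2t$, which lie in the closed unit ball in the pointed case. So (b) follows from (F5). The last claim is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Combine Theorem~\ref{thm:compactAR} and Corollary~\ref{cor:AR} with Lemmas~\ref{lem:hilbert} and~\ref{lem:stars}.
\end{proof}

\section{Length Spaces}\label{sec:length}

The main result of this section is the following.

\begin{theorem}\label{thm:retract}
For every basic space $\B$, there is a continuous retraction of $\B$ onto $\mathcal L(\B)$.
\end{theorem}

It implies that $\mathcal L(\B)$ is an AR. Part~(ii) of Theorem~\ref{thm:main} then follows from Lemmas~\ref{lem:hilbert} and~\ref{lem:stars}. The proof of Theorem~\ref{thm:retract} is given in Subsection~\ref{ss:retraction}, after the construction has been described and studied.

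\subsection{A Weighted Thickening}

\begin{definition}
Let $\mathcal K=(K,o,\mu)$ be compact, $\theta>0$ and $a\in(0,\infty]$. The triple $(\mathcal K,\theta,a)$ is \textbf{admissible} if, for all $x,y\in K$ with $|x|,|y|\le4a$ and all $N\ge1$, there are points $x=x_0,\dots,x_N=y$ of $K$ such that
\begin{equation}\label{eq:chain}
d(x_{i-1},x_i)\le d(x,y)/N+\theta\qquad(1\le i\le N).
\end{equation}
In the non-pointed case, only $a=\infty$ is allowed.
\end{definition}

Fix an admissible triple and put $r:=\sqrt\theta+25\theta$. For a signed measure $\sigma$ of total mass zero and $\alpha\in\{1,\frac12\}$, let $\|\sigma\|_\alpha$ be the supremum of $\int f\,d\sigma$ over all $f$ with $|f(x)-f(y)|\le d(x,y)^\alpha$. Equip $P(K)$ with the norm
\[
\|\sigma\|:=\|\sigma\|_1+\sqrt\theta\,\|\sigma\|_{1/2}.
\]
It metrizes weak convergence, and it is unchanged if $K$ is enlarged, since H\"older functions extend. For $\lambda,\nu\in P(K)$, define
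\[
B(\lambda,\nu):=1-\frac1{r^2}\iint d(x,y)^2\lambda(dx)\nu(dy),\qquad A(\lambda):=1-\frac1{a^2}\int|x|^2\lambda(dx),
\]
where $A\equiv1$ if $a=\infty$. Let $B(\lambda):=B(\lambda,\lambda)$ and $S:=\{\lambda\in P(K):B(\lambda)\ge0\}$. Define a weight on $S$ by
\[
w:=\frac{1+\theta\log(1/B)}{A}\ \text{ if }A,B>0,\qquad w:=\infty\ \text{ otherwise}.
\]
The \textbf{cost} of a rectifiable curve in $S$ is the integral of $w$ with respect to arc length. Let $\rho(\lambda,\lambda')\in[0,\infty]$ be the infimum of the costs of the curves in $S$ from $\lambda$ to $\lambda'$. Since $w\ge1$, one has $\rho(\lambda,\lambda')\ge\|\lambda-\lambda'\|$. With $\iota(x):=\delta_x\in S$, put
\[
\Lambda(\mathcal K,\theta,a):=[S,\rho,\delta_o,\iota_*\mu].
\]

The factor $1/A$ sends the part of the space beyond height $a$ to infinity, and is needed only for $\M_*$ and $\N_*$. The H\"older term of the norm yields the quadratic estimate~\eqref{eq:L2} below. The logarithm keeps curves of finite cost away from $\{B=0\}$ at almost all times.

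Since $B$ is symmetric and affine in each variable,
\begin{equation}\label{eq:expand}
B\big((1-s)\lambda+s\nu\big)=(1-s)^2B(\lambda)+2s(1-s)B(\lambda,\nu)+s^2B(\nu).
\end{equation}
Also, $B(\lambda)=\int B(\lambda,\delta_y)\,\lambda(dy)$. So every $\lambda\in S$ has a point $y\in K$ with $B(\lambda,\delta_y)\ge0$, which will be called a \textbf{center} of $\lambda$. For a center $y$,
\begin{equation}\label{eq:center}
B\big((1-s)\lambda+s\delta_y\big)\ge s^2\qquad(0\le s\le1).
\end{equation}

There is a constant $L\ge1$, depending only on upper bounds for $\diam K$, $\theta$, $1/\theta$ and $1/a$, such that $P(K)$ has diameter at most $L$, the functions $A$ and $B(\cdot,\nu)$ are $L$-Lipschitz, and
\begin{equation}\label{eq:L2}
B\big((1-\tau)\lambda+\tau\lambda'\big)\ge(1-\tau)B(\lambda)+\tau B(\lambda')-L^2\|\lambda-\lambda'\|^2\qquad(0\le\tau\le1).
\end{equation}
Only \eqref{eq:L2} needs an argument. With $\sigma:=\lambda-\lambda'$, the left side equals $(1-\tau)B(\lambda)+\tau B(\lambda')+\tau(1-\tau)r^{-2}\iint d(x,y)^2\sigma(dx)\sigma(dy)$. With $\Delta:=\diam K$,
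\begin{align*}
|d(x,y)^2-d(x',y)^2-d(x,y')^2+d(x',y')^2|&\le4\Delta\big(d(x,x')\wedge d(y,y')\big)\\
&\le4\Delta\sqrt{d(x,x')}\sqrt{d(y,y')}.
\end{align*}
So the double integral is at most $4\Delta\|\sigma\|_{1/2}^2$ in absolute value, which proves~\eqref{eq:L2}.

Note that a curve of finite cost which starts in $\{A>0\}$ stays there, because $A$ is Lipschitz and $1/t$ is not integrable at $0$.

\subsection{Continuity of the Thickening}

The aim of this subsection is the following proposition.

\begin{proposition}\label{prop:cont}
If $a<\infty$, then $\Lambda(\mathcal K,\theta,a)$ is a boundedly-compact length space, and it depends continuously on the admissible triple as an element of $\M_*$. If $a=\infty$, then it is a compact length space with the same total mass as $\mathcal K$, and it depends continuously on $(\mathcal K,\theta)$ under $\cghp$.
\end{proposition}

The next lemma is the key step. It shows that two nearby points of $S$ can always be joined cheaply inside $S$, so that no shortcut appears suddenly when the data are perturbed.

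\begin{lemma}\label{lem:key}
For every $\alpha>0$ there are $t_0,C>0$, depending only on $\alpha$, $L$ and an upper bound for $\theta$, with the following property. If $\lambda,\lambda'\in S$, $A(\lambda)\ge\alpha$ and $\|\lambda-\lambda'\|\le t\le t_0$ with $t>0$, then
\[
\rho(\lambda,\lambda')\le Ct\log(1/t).
\]
\end{lemma}

\begin{proof}
Put $\epsilon:=10^{-3}$, $V(x):=B(\lambda,\delta_x)$ and $M:=\max_KV\ge0$. Thus $V(x)=1-\|d_x\|_2^2/r^2$, where $\|\cdot\|_2$ is the norm of $L^2(\lambda)$. Let $y$ and $y'$ be centers of $\lambda$ and $\lambda'$. Let $s_1:=Lt/\epsilon$, and define
\[
s:=s_1\ \text{ if }M\ge10s_1,\qquad s:=10s_1/\epsilon^2\ \text{ otherwise}.
\]
Take $t_0$ so small that $s\le\frac12$. In both cases $Lt\le\epsilon s$, so $V(y)\ge0$ and $V(y')\ge-\epsilon s$.

\emph{Claim.} There is $z\in K$ such that, for $x\in\{y,y'\}$ and every $\nu=(1-\tau)\delta_x+\tau\delta_z$ with $0\le\tau\le1$,
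\begin{equation}\label{eq:claim}
2(1-s)B(\lambda,\nu)+sB(\nu)\ge3\epsilon s.
\end{equation}
Note that $B(\nu)=1-2\tau(1-\tau)d(x,z)^2/r^2$.

In the first case, $M\ge10s$. Let $z$ maximize $V$. Then $d(x,z)\le\|d_x\|_2+\|d_z\|_2\le\sqrt5\,r$. Hence $B(\nu)\ge1-10\tau$, while $B(\lambda,\nu)\ge-\epsilon s+10\tau s$. So the left side of \eqref{eq:claim} is at least $(1-2\epsilon)s$.

In the second case, $M\le\epsilon^2s$. Let $K_0:=\{V\ge-\epsilon s\}$. From $0\le\int V\,d\lambda\le M-\epsilon s\,\lambda(K\setminus K_0)$, one gets $\lambda(K_0)\ge1-\epsilon$. Put
\[
f:=(d_y\vee d_{y'})/r,\qquad g:=(d_y\wedge d_{y'})/r.
\]
If some $z\in K_0$ has $f(z)^2\le2-10\epsilon$, then $B(\lambda,\nu)\ge-\epsilon s$ and $B(\nu)\ge5\epsilon$, and \eqref{eq:claim} follows. Suppose there is no such $z$. Then $\|f\|_2^2\ge(2-10\epsilon)(1-\epsilon)\ge2-12\epsilon$. On the other hand, $\|f\|_2^2+\|g\|_2^2=2-V(y)-V(y')\le2+\epsilon$. Therefore
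\[
\|g\|_2\le\sqrt{13\epsilon}\le0.115,\qquad\|f\|_2\le1.415,\qquad d(y,y')\le r(\|f\|_2+\|g\|_2)\le1.53\,r.
\]
Condition~\eqref{eq:chain} applies to $y$ and $y'$. This is trivial if $a=\infty$. Otherwise, $A(\lambda)>0$ means $\|d_o\|_2<a$. Hence $1-a^2/r^2<V(o)\le M<\frac34$, which gives $r<2a$, and so $|y|,|y'|\le a+1.001\,r\le4a$. Using \eqref{eq:chain} with $N=2$ and $\theta\le0.04\,r$, one finds a point $m$ within distance $0.81\,r$ of both $y$ and $y'$. Then $d_m\le r(0.81+g)$, so $\|d_m\|_2\le0.925\,r$. This gives $V(m)>0.1>M$, a contradiction. The claim is proved.

Now join $\lambda$ to $\lambda'$ by the polygonal curve with vertices
\[
\lambda,\quad(1-s)\lambda+s\delta_y,\quad(1-s)\lambda+s\delta_z,\quad(1-s)\lambda+s\delta_{y'},\quad(1-s)\lambda'+s\delta_{y'},\quad\lambda'.
\]
On the second and third segments, $B\ge3\epsilon s^2$ by \eqref{eq:expand} and \eqref{eq:claim}. For $\lambda''$ between $\lambda$ and $\lambda'$, one has $B(\lambda'')\ge-\epsilon^2s^2$ by \eqref{eq:L2}, and $B(\lambda'',\delta_{y'})\ge-\epsilon s$. So \eqref{eq:expand} gives $B\ge(1-2\epsilon-\epsilon^2)s^2$ on the fourth segment. The first and last segments are covered by \eqref{eq:center}. In particular, the curve lies in $S$.

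Each segment has length at most $Ls$. So $A\ge\alpha/2$ along the curve if $t_0$ is small. Since $\int_0^s\log(1/u)\,du=O(s\log(1/s))$, the total cost is $O(s\log(1/s))$. As $s/t$ takes one of two constant values, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
Let $(\mathcal K_n,\theta_n,a_n)\to(\mathcal K,\theta,a)$ be admissible triples, where $a_n$ and $a$ are all finite or all infinite. Take a realization $Z$ and work in the compact space $P(Z)$. Objects attached to the $n$-th triple get the index $n$. The ratio of the $n$-th norm to $\|\cdot\|$ tends to $1$ uniformly, and $A_n\to A$ and $B_n\to B$ uniformly. One constant $L$ serves for all $n$.

Limits of points of $S_n$ lie in $S$. Every point of $S$ with $B>0$ is such a limit, and these points are dense in $S$ by \eqref{eq:center}. Thus $S_n\to S$. Also, $w_n\to w$ continuously as functions with values in $[1,\infty]$. It will be shown that
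\begin{equation}\label{eq:conv}
\rho_n(\lambda_n,\lambda_n')\to\rho(\lambda,\lambda')\quad\text{if }\lambda_n\to\lambda,\ \lambda_n'\to\lambda'\text{ and }A(\lambda)>0.
\end{equation}

\emph{Lower bound.} Pass to a subsequence along which $\rho_n(\lambda_n,\lambda'_n)$ tends to its lower limit, which may be assumed finite. Take almost optimal curves $\gamma_n$, parametrized on $[0,1]$ with constant speeds $v_n$. These speeds are bounded. Along a further subsequence, $v_n\to v$ and $\gamma_n$ converges uniformly to a $v$-Lipschitz curve $\gamma$ in $S$. If $v=0$, then $\lambda=\lambda'$. Otherwise, Fatou's lemma gives
\[
\rho(\lambda,\lambda')\le v\int_0^1w(\gamma)\le\liminf v_n\int_0^1w_n(\gamma_n)=\liminf\rho_n(\lambda_n,\lambda_n').
\]

\emph{Upper bound.} For $\nu,\nu'\in S$, let $\bar\rho(\nu,\nu')$ be the supremum of $\limsup\rho_n(\nu_n,\nu_n')$ over all sequences in $S_n$ converging to $\nu$ and $\nu'$. Since $S_n\to S$, the function $\bar\rho$ satisfies the triangle inequality. Lemma~\ref{lem:key} holds for $\bar\rho$, after adjusting the constants.

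If $A,B>0$ on the segment $[\nu,\nu']$, then the segments $[\nu_n,\nu_n']$ show that $\bar\rho(\nu,\nu')\le\|\nu-\nu'\|\max_{[\nu,\nu']}w$. By fine subdivision, the $\bar\rho$-distance between the ends of any rectifiable curve in $\{A>0,B>0\}$ is at most its cost.

Now let $\gamma:[0,b]\to S$ be any curve of finite cost from $\lambda$ to $\lambda'$, parametrized by arc length. One may assume $b>0$. The function $A\circ\gamma$ has a positive minimum, and $E:=\{B\circ\gamma=0\}$ is a closed set of measure zero. Its closed $h$-neighborhood $E_h$ in $[0,b]$ is a finite union of disjoint intervals $J$, each meeting $E$, whose total length tends to $0$ with $h$. On such an interval, $B\circ\gamma\le2L|J|$. So, for small $h$,
\[
\cost(\gamma|_J)\ge\tfrac12\theta\,|J|\log(1/|J|).
\]
By Lemma~\ref{lem:key}, the $\bar\rho$-distance between the ends of $\gamma|_J$ is therefore at most $(2C/\theta)\cost(\gamma|_J)$. The closures of the remaining intervals do not meet $E$. Summing up,
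\[
\bar\rho(\lambda,\lambda')\le\cost(\gamma)+\frac{2C}\theta\int_{E_h}w(\gamma).
\]
The last integral tends to $0$ as $h\to0$. Hence $\bar\rho(\lambda,\lambda')\le\rho(\lambda,\lambda')$, and \eqref{eq:conv} is proved.

Applied to constant sequences of triples, \eqref{eq:conv} gives the continuity of $\rho$ and of each $\rho_n$ at the pairs whose first point has $A>0$. This includes all first points at finite distance from $\delta_o$. If $a<\infty$, Lemma~\ref{lem:quot}(ii) now gives bounded compactness and convergence.

If $a=\infty$, then $\rho$ is finite on $S$. Indeed, each $\lambda\in S$ is joined at finite cost to a Dirac mass by \eqref{eq:center}. Any two Dirac masses are joined through a chain \eqref{eq:chain} with steps at most $r$, and $B\ge\frac12$ on the corresponding segments. So no mass is discarded, and Lemma~\ref{lem:quot}(i) applies.

Finally, cutting an almost optimal curve into two parts of equal cost gives approximate midpoints. A complete metric space with approximate midpoints is a length space~\cite{BBI}.
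\end{proof}

\subsection{The Retraction}\label{ss:retraction}

One more lemma is needed. It says that the thickening changes little when $\theta$ is small and $a$ is large.

\begin{lemma}\label{lem:approx}
Fix $D>0$. The following hold uniformly over admissible triples as $\theta\to0$ and $1/a\to0$.
\begin{enumerate}[(i)]
\item If $|x|,|y|\le D$, then $d(x,y)\le\rho(\delta_x,\delta_y)\le d(x,y)+o(1)$.
\item If $\rho(\delta_o,\lambda)\le D$ and $y$ is a center of $\lambda$, then $\rho(\lambda,\delta_y)=o(1)$ and $|y|\le D+o(1)$.
\end{enumerate}
If $a=\infty$ and $\diam K\le D$, then the estimates for $\rho$ hold for all $x,y\in K$ and all $\lambda\in S$.
\end{lemma}

\begin{proof}
(i). The lower bound follows from $\rho\ge\|\cdot\|_1$. Take a chain \eqref{eq:chain} with $N:=1\vee\lceil d(x,y)/r\rceil$. Since $N\le1+2D/r$ and $\theta/r\le\sqrt\theta$, both $N\theta$ and $N\sqrt{\theta r}$ tend to $0$. The steps are at most $1.04\,r$, so $B\ge1/e$ on the segments $[\delta_{x_{i-1}},\delta_{x_i}]$. Also, $|x_i|\le3D+N\theta$, so $A=1-o(1)$ on them. Hence $w=1+o(1)$ on these segments, whose total length is at most $d(x,y)+N\theta+N\sqrt{1.04\,\theta r}$.

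(ii). Since $\int d_y^2\,d\lambda\le r^2$, one has $\|\lambda-\delta_y\|\le r+\sqrt{\theta r}=o(1)$. It follows that $|y|\le D+o(1)$. Also, $\int|x|^2\lambda(dx)\le(|y|+r)^2$, so $A=1-o(1)$ on $[\lambda,\delta_y]$. By \eqref{eq:center}, the cost of this segment is at most $(1+o(1))(1+2\theta)\|\lambda-\delta_y\|$.

If $a=\infty$, then $A\equiv1$ and no bound on the distance to the root is needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
For $\X\in\B$, let $\epsilon=\epsilon(\X)$ be twice the distance from $\X$, with its measure replaced by zero, to the set of length spaces with zero measure. The distance is $\cghp$ if $\B$ is of compact type and $\ghp$ otherwise. The function $\epsilon$ is continuous and vanishes exactly on $\mathcal L(\B)$. For $\epsilon>0$, put $\theta:=5\epsilon$ and
\[
(\mathcal K,a):=\begin{cases}(\X,\infty)&\text{if $\B$ is of compact type},\\ (T_{8a}\X,a)\text{ with }a:=1/(16\epsilon)&\text{otherwise}.\end{cases}
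\]

This triple is admissible. In the compact case, there is a correspondence of distortion at most $2\epsilon$ between $X$ and a compact length space. Divide a geodesic between partners of $x$ and $y$ into $N$ equal parts, and choose partners of the division points in $X$. The steps are at most $d(x,y)/N+4\epsilon$.

In the other case, by Lemma~\ref{lem:trunc}, it is enough to find the chains in $X$ for $|x|,|y|\le4a=1/(4\epsilon)$. If $\epsilon>\frac13$, then $d(x,y)\le1/(2\epsilon)\le\theta$, so the chain $x,y,\dots,y$ works. If $\epsilon\le\frac13$, use the correspondence of (F4) with a length space. A geodesic between partners of $x$ and $y$ stays within distance $1/(2\epsilon)+2\epsilon\le1/\epsilon-\epsilon$ of the root. So its points have partners in $X$, and the same argument applies.

Define $\Pi(\X):=\Lambda(\mathcal K,\theta,a)$ if $\epsilon(\X)>0$, and $\Pi(\X):=\X$ otherwise. By Proposition~\ref{prop:cont} and Lemma~\ref{lem:trunc}, $\Pi$ takes values in $\mathcal L(\B)$ and is continuous on the open set $\{\epsilon>0\}$. It remains to prove that $\Pi(\X_n)\to\X$ when $\X_n\to\X\in\mathcal L(\B)$ and $\epsilon(\X_n)>0$. Here $\theta_n\to0$ and $1/a_n\to0$.

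In the compact case, Lemma~\ref{lem:approx} shows that $\iota$ has distortion $o(1)$ and that its image is $o(1)$-dense. Since $\iota$ preserves the root and the measure, (F2) gives $\cghp(\X_n,\Pi(\X_n))\to0$.

In the other case, fix $R$ and choose $D>R+1$ such that $\overline\X_n^{(D)}\to\overline\X^{(D)}$. For large $n$, $\overline\X_n^{(D)}$ is also the $D$-ball of $\mathcal K_n$. Let $\mathcal Y_n$ be the union of its image under $\iota$ and the closed $R$-ball of $\Pi(\X_n)$, equipped with the image of the measure of $\overline\X_n^{(D)}$. Since $\rho(\delta_o,\delta_x)\ge|x|$, this compact subspace contains the $R$-ball of $\Pi(\X_n)$ together with its measure. As before, Lemma~\ref{lem:approx} gives $\cghp(\mathcal Y_n,\overline\X_n^{(D)})\to0$. So $\mathcal Y_n\to\overline\X^{(D)}$, and (F3) implies $\Pi(\X_n)\to\X$.
\end{proof}

\section{Special Cases and Related Spaces}\label{sec:special}

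This section completes the proof of Theorem~\ref{thm:main} and treats measures with full support.

\subsection{Real Trees}

The retraction used below is Gromov's tree approximation, also known as the merge tree. Its stability on geodesic spaces is known \cite[Proposition~1.6]{MOW}. The short argument is repeated in order to include measures.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
First, let $\B$ be pointed and of compact type. For $\X\in\mathcal L(\B)$, let $b(x,y)$ be the supremum of $\min_{z\in\gamma}|z|$ over all curves $\gamma$ from $x$ to $y$. Put
\[
d_T(x,y):=|x|+|y|-2b(x,y).
\]
One has $b(x,y)\le|x|\wedge|y|$ and $b(x,z)\ge b(x,y)\wedge b(y,z)$. So $d_T$ is a pseudo-metric, and it is $0$-hyperbolic, with Gromov product $b$ at $o$. Geodesics show that $d_T\le d$. Therefore $[X,d_T,o,\mu]$ is compact, connected and $0$-hyperbolic, which means that it is a real tree \cite[Theorem~3.40]{Ev}. If $X$ is a real tree, then $d_T=d$.

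Consider a correspondence of distortion at most $\eta>0$ between two such length spaces that relates the roots. Sample a curve in one space with steps at most $\eta$, and join partners of the sample points by geodesics. The minimum distance to the root decreases by at most $2\eta$. So the distortion with respect to $d_T$ is at most $6\eta$. By (F2), the map $\X\mapsto[X,d_T,o,\mu]$ is a continuous retraction of $\mathcal L(\B)$ onto $\mathcal T(\B)$. Hence $\mathcal T(\B)$ is an AR.

Second, let $\B$ be $\M_*$ or $\N_*$. For a real tree $\X$, let $T(\X,t)$ be the closed ball of radius $1/t$ with the measure $\chi(t|x|)\mu(dx)$. This is a compact real tree. In a length space, every closed ball of positive radius is the closure of the open ball. So $T$ is continuous by (F1). Also, $\ghp(T(\X,t),\X)\le2t$. By Lemma~\ref{lem:dom}, $\mathcal T(\B)$ is an AR.

In both cases, Lemmas~\ref{lem:hilbert} and~\ref{lem:stars} complete the proof.

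Third, let $\B$ be non-pointed. In a compact real tree, the function $x\mapsto\max_yd(x,y)$ has a unique minimizer. By uniqueness, it depends continuously on the tree in any realization. Rooting the tree at this point gives a continuous right inverse of the map that forgets the root. So $\mathcal T(\B)$ is homeomorphic to a retract of its pointed version, and is an AR. Gluing the star $S_{n,t}$ at this point gives maps $W_n$ as in Lemma~\ref{lem:stars}.
\end{proof}

\subsection{Full Support and the Gromov-Hausdorff-Vague Topology}

\begin{theorem}\label{thm:support}
Let $\B$ be one of $\M_*,\M^c_*,\M^c,\Pp^c_*,\Pp^c$, and let $\mathfrak Y$ be $\B$, $\mathcal L(\B)$ or $\mathcal T(\B)$. Every $G_\delta$ subset $Y$ of $\mathfrak Y$ that contains all elements with $\supp\mu=X$ is homeomorphic to $\ell^2$.
\end{theorem}

\begin{proof}
If $\B$ is of compact type, let $\nu_\X:=m_X$. If $\B=\M_*$, let
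\[
\nu_\X:=\sum_{k\ge1}2^{-k}\chi(|x|/k)\,m_{T_{2k}X}(dx),
\]
where the closed $k$-balls of $X$ and $T_{2k}X$ are identified. This measure has full support and total mass at most $1$. In a realization $Z$ of $\X_n\to\X$, one has $T_{2k}X_n\to T_{2k}X$ inside $T_{2k}Z$. So $\nu_{\X_n}\to\nu_\X$ by Proposition~\ref{prop:measure}.

Let $J(\X,t)$ be $\X$ with its measure replaced by $\mu+t\nu_\X$, or by $(1-t)\mu+t\nu_\X$ in the case of probability measures. Then $J:\mathfrak Y\times(0,1]\to Y$ is continuous and moves points by at most $2t$. Lemma~\ref{lem:dom}, with $Y':=\mathfrak Y\times(0,1]$, $T$ the inclusion and $j:=J$, shows that $Y$ is an AR. It is Polish because it is a $G_\delta$ set. Finally, Lemma~\ref{lem:hilbert} applies to the maps $J(W_n(\X,t),t)$, since $J$ does not change the underlying metric space.
\end{proof}

The theorem applies to the set $\{\supp\mu=X\}$ itself. Indeed, for each $k$, the condition that every open ball of radius $1/k$ centered in $\{|x|\le k\}$ has positive measure is open, by (F1). In the non-pointed case, all centers are used. Restricting to centers with $1/k\le|x|\le k$ shows that $\{\supp\mu\supseteq X\setminus\{o\}\}$ is also a $G_\delta$ subset of $\M_*$. In \cite[Subsection~4.6]{Kh20}, the latter set is identified with the Gromov-Hausdorff-vague space of~\cite{ALW}. So that space is homeomorphic to $\ell^2$ as well.

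\subsection{The Gromov-Prokhorov Topology}

By~\cite{GPW}, $\X_n\to\X$ in $\mathfrak G$ if and only if the spaces embed isometrically in a complete separable space $Z$ so that $\mu_n\to\mu$ weakly. Equivalently, for every $k$, the matrix of distances between $k$ independent random points converges in law. The proof below approximates $\X$ by a compact space of Lipschitz functions, in the spirit of Gromov's observable distance.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
For real $p\ge1$, let $F_p(X)$ be the set of $1$-Lipschitz functions $X\to[0,p]$. It is compact and metrizable under pointwise convergence. Let $\Theta_p(\X)\in\Pp^c$ be its quotient under the $L^p(\mu)$ pseudo-metric, equipped with the image of $\mu$ under $x\mapsto p\wedge d_x$. Since Lipschitz functions extend, $X$ may be replaced here by $\supp\mu$ or by any separable space containing it.

Let $\mu_n\to\mu$ in $Z$ and $p_n\to p$. Then $F_{p_n}(Z)\to F_p(Z)$ inside $F_{p'}(Z)$, where $p':=\sup p_n$, and the image measures converge weakly. Pointwise convergence of $1$-Lipschitz functions is uniform on compact sets, and $(\mu_n)$ is tight. So the $L^{p_n}(\mu_n)$ pseudo-metrics converge continuously. By Lemma~\ref{lem:quot}, $(\X,p)\mapsto\Theta_p(\X)$ is continuous.

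Let $j:\Pp^c\to\mathfrak G$ be the natural map, which is continuous. The distance matrices of $j\Theta_p(\X)$ are those of $(X,\mu)$ under the pseudo-metric
\[
d^{\mu}_p(x,y):=\|p\wedge d_x-p\wedge d_y\|_{L^p(\mu)}.
\]
It is at most $d(x,y)$ and is nondecreasing in $p$. For $x\in\supp\mu$, it tends to $d(x,y)$ as $p\to\infty$, as one sees by considering points near $x$.

Now let $\mu_n\to\mu$ and $p_n\to\infty$. Couple independent samples $\xi_n^1,\dots,\xi_n^k$ of $\mu_n$ so that they converge almost surely to independent samples $\xi^1,\dots,\xi^k$ of $\mu$. For fixed $p$ and large $n$,
\[
d^{\mu_n}_p(\xi_n^i,\xi_n^l)\le d^{\mu_n}_{p_n}(\xi_n^i,\xi_n^l)\le d(\xi_n^i,\xi_n^l).
\]
The outer terms tend to $d^\mu_p(\xi^i,\xi^l)$ and $d(\xi^i,\xi^l)$. Letting $p\to\infty$ shows that the middle term tends to $d(\xi^i,\xi^l)$ almost surely. Thus $j\Theta_{p_n}(\X_n)\to\X$. By Theorem~\ref{thm:compactAR} and Lemma~\ref{lem:dom}, $\mathfrak G$ is an AR.

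Finally, let $W_n(\X,t)$ be $X\times\{1,\dots,n\}$, with the metric $d(x,y)+t\mathbf 1_{\{i\ne l\}}$ between $(x,i)$ and $(y,l)$, and with the product of $\mu$ and the uniform measure. This map is continuous and moves points by at most $t$ in the Gromov-Prokhorov metric. For $t_0>0$, the function $\X\mapsto(\mu\otimes\mu)\{d<t_0\}$ is positive and lower semicontinuous on $\mathfrak G$. So it is bounded away from $0$ on every compact set. At $W_n(\X,t)$ with $t\ge t_0$, its value is at most $1/n$. Hence Lemma~\ref{lem:hilbert} applies, and $\mathfrak G$ is homeomorphic to $\ell^2$.
\end{proof}

\end{document}
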